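\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\LL}{\mathscr L}
\newcommand{\TT}{\mathscr T}
\newcommand{\eq}{{\mathrm{eq}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\bB}{\mathbf B}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bbU}{\bar{\mathbf U}}
\newcommand{\bchi}{{\boldsymbol\chi}}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rtsp}{rtsp}
\renewcommand{\phi}{\varphi}

\title{Riso-triviality and iterated rainbows}
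\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Riso-Triviality Theorem and the Riso-Equivalence Theorem of Bradley-Williams and Halupczok, in their full generality. It starts from the definition of $1$-h-minimality and needs neither t-stratifications nor dimension theory. The main step is that an elementary refinement procedure, applied to a definable partition of a ball in $K^n$, stabilizes after $2n$ rounds. Both theorems then follow, with explicit defining formulas.
\end{abstract}

\maketitle

\section{Introduction}

Stratifications are traditionally defined by regularity conditions, from which one deduces that the stratified set is trivial along the strata. Bradley-Williams and Halupczok \cite{BWH} found a canonical stratification whose definition uses triviality itself. They pass to a valued field $K$ and record, for each ball, the directions in which the set can be made translation invariant by a \emph{risometry}, a bijection preserving the leading terms of all differences. These directions form the \emph{riso-triviality space}. See \cite{Hal.notes} for an exposition, and \cite{Mon} for an extension of the resulting stratifications to schemes.

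The construction rests on the Riso-Triviality Theorem \cite[Theorem~3.1.1]{BWH}, according to which the riso-triviality space of a definable set, or of a definable map to $\RV^\eq$, is definable. Its companion, the Riso-Equivalence Theorem \cite[Theorem~3.1.6]{BWH}, says that the existence of a risometry between two such maps is a first order condition. In both cases, the difficulty is a quantifier over arbitrary, possibly non-definable, bijections. The purpose of this paper is to remove that quantifier by a direct argument.

\subsection{The idea of the proof}

Think of a map $\chi$ on a ball $B\subseteq K^n$ as a colouring. Give each point $x$ a new colour, which lists the pairs
\[
(\text{leading term of }y-x,\ \text{old colour of }y),\qquad y\in B,
\]
and repeat. Each round is first order and is respected by risometries. We show that for definable $\chi$, the partition into colour classes no longer changes after $2n$ rounds, and that every point has a nearest point in each of the final classes (Proposition~\ref{prop:stab}). In a spherically complete field, these two properties allow one to build risometries one point at a time.

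The reason for the stabilization is the following. Suppose that two distinct points still have the same colour after many rounds, and choose coordinates in which they are $0$ and $e=(1,0,\dots,0)$. Then the set of colours occurring in a residue class of $\cO^n$ is periodic with period $e$. As the residue characteristic is $0$, every residue class thus has infinitely many copies, and we may pick a generic one. There, points can be slid in the direction $e$ without changing their colour (Lemma~\ref{lem:slide}). Sliding them into a hyperplane reduces $n$ by one, at the cost of two rounds.

\subsection{Relation to earlier work}

The only earlier proof we know of is the one in \cite{BWH}. It uses the existence of t-stratifications, which is the main theorem of \cite{Hal} and is extended to $1$-h-minimal fields in \cite{CHR} by means of a Jacobian property in several variables. It then obtains the two theorems by a joint induction, in which one analyses a finite ``rigid core'' and glues risometries in two further nested inductions. None of this is needed here, and no result of \cite{BWH}, \cite{Hal} or \cite{CHR} is used without proof. We do not reprove the finiteness of the rigid core, which \cite{BWH} also uses for its applications.

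Several ingredients are borrowed. One round of the refinement is Halupczok's \emph{rainbow}, which in \cite{Hal} is attached to a t-stratification. Iterating such an operation is the idea behind colour refinement for graphs \cite{WL} and behind back-and-forth equivalence \cite[Chapter~3]{Hod}. Restriction to transversal fibers is used throughout \cite{Hal,BWH}. A link between periodicity and triviality appears in \cite[Section~5.1]{BWH}, where it is derived after the definability theorems. Lemma~\ref{lem:basic} is known from \cite[Sections~2.5 and~2.6]{CHR}, and Lemma~\ref{lem:curve} combines weak forms of cell decomposition in the plane and of the one-variable Jacobian property \cite[Lemma~2.8.5]{CHR}. Extending a map point by point through a chain of balls goes back to Ingleton \cite{Ing}, and the automatic surjectivity in Lemma~\ref{lem:extend} is also in \cite[Section~3.3]{BWH}. What we believe to be new is Proposition~\ref{prop:stab}, the direct proof of Lemma~\ref{lem:slide}, and the explicit criteria in Proposition~\ref{prop:crit}.

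\subsection{Outline of the paper}

Section~\ref{sec:setting} contains the definitions. The two theorems are stated in Section~\ref{sec:statements} and proved in the rest of Section~\ref{sec:main}. Section~\ref{sec:further}, which is not part of that proof, gives two short consequences of the method: the parametrization of risometry types by $\RV^\eq$ from \cite{BWH}, and the fact that $1$-h-minimality implies $\omega$-h-minimality.

\section{Setting}\label{sec:setting}

\subsection{Notation}

Throughout, $K$ is a non-trivially valued field of equi-characteristic $0$, with valuation ring $\cO$, maximal ideal $\cM$ and residue map $\res\colon\cO\to\RF$. The valuation $|\cdot|$ is written multiplicatively, and $K^n$ carries the maximum norm. For $u,v\in K^n$, we write
\[
u\approx v\quad:\Longleftrightarrow\quad u=v\ \text{ or }\ |u-v|<|u|.
\]
This is an equivalence relation, and $\rv(u)$ denotes the class of $u$. The ultrametric inequality gives
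\begin{equation}\label{eq:add}
u\approx u',\quad v\approx v',\quad |u|,|v|\le|u+v|\qquad\Longrightarrow\qquad u+v\approx u'+v'.
\end{equation}
We set $\RV:=K/{\approx}$. Note that $\rv(u)$ is determined by $(\rv(u_1),\dots,\rv(u_n))\in\RV^n$.

A \emph{ball} is an infinite set $B\subseteq K^n$ such that $x,x'\in B$ and $|y-x|\le|x'-x|$ imply $y\in B$. It need not have a radius in the value group, and it may be all of $K^n$. The set of differences $B-B$ is a ball and a group, and $B$ is one of its cosets. To start inductions, we also count $K^0$ as a ball. We write $B_{<\lambda}(x):=\{y\mid |y-x|<\lambda\}$. The field $K$ is \emph{spherically complete} if every chain of balls in $K$ has a common point. Arguing coordinatewise, the same then holds in $K^n$.

A subset $X$ of a ball $B$ is \emph{proximinal} if for every $p\in B$, the set $\{|x-p| \mid x\in X\}$ has a least element.

\subsection{The hypothesis: $1$-h-minimality}

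For $\lambda\le1$ in the value group, let $\rv_\lambda\colon K\to\RV_\lambda$ be the quotient map which identifies $a$ and $a'$ when $a=a'$ or $|a-a'|<\lambda|a|$. Thus $\rv_1=\rv$. A finite set $C\subseteq K$ \emph{$\lambda$-prepares} $X\subseteq K$ if the tuple $(\rv_\lambda(x-c))_{c\in C}$ determines whether $x\in X$. Any larger finite set then does so, too.

\begin{hyp}\label{hyp}
We fix a theory $\TT$ of valued fields as above, in a language $\LL$ expanding that of valued fields, and we assume that $\TT$ is \emph{$1$-h-minimal} \cite[Definition~1.2.3]{CHR}. This means that for all $K\models\TT$, $A\subseteq K$, $\lambda\le1$ and $\xi\in\RV_\lambda$, each $(A\cup\RV\cup\{\xi\})$-definable subset of $K$ is $\lambda$-prepared by some finite $A$-definable set.
\end{hyp}

If $\LL$ has several sorts, we work with the structure induced on the valued field sort $\VF$. We use imaginaries freely, and $\RV^\eq$ denotes the collection of $\emptyset$-definable quotients of the powers of $\RV$. A map to $\RV^\eq$ takes its values in one such sort. Within a model, ``definable'' allows parameters. Boldface letters denote objects defined without parameters, by the same formula in all models of $\TT$.

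\subsection{Risometries}

The following notions are those of \cite[Section~2.3]{BWH}. The risometries in them are not required to be definable.

\begin{defn}
Let $B,B_1,B_2\subseteq K^n$ be balls, and let $\chi,\chi_1,\chi_2$ be maps with these respective domains.
\begin{enumerate}
\item A \emph{risometry} is a bijection $\phi\colon B_1\to B_2$ such that
\begin{equation}\label{eq:riso}
\phi(x)-\phi(y)\approx x-y\qquad\text{for all }x,y.
\end{equation}
If $\chi_2\circ\phi=\chi_1$, it is a risometry \emph{from $\chi_1$ to $\chi_2$}, and these maps are called \emph{risometric}.
\item Given a vector subspace $V\subseteq K^n$, a \emph{$V$-straightener} of $\chi$ is a risometry $\phi\colon B\to B$ such that $\chi(\phi(x))=\chi(\phi(y))$ whenever $x-y\in V$.
\item Given a vector subspace $\bar V\subseteq\RF^n$, the map $\chi$ is \emph{$\bar V$-riso-trivial} if it has a $V$-straightener for some $V$ with $\res(V\cap\cO^n)=\bar V$. The largest such $\bar V$ is the \emph{riso-triviality space} $\rtsp_B(\chi)$.
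\end{enumerate}
\end{defn}

For the maps we consider, the existence of a largest $\bar V$ will come out of the proof.

\section{Definability of riso-triviality}\label{sec:main}

\subsection{The two theorems}\label{sec:statements}

In both statements, Hypothesis~\ref{hyp} is in force and $\bB\subseteq\VF^n$ is an $\LL$-definable ball, with $n\ge1$.

\begin{thm}[Riso-Triviality Theorem]\label{thm:RTT}
For every $\LL^\eq$-definable map $\bchi\colon\bB\to\RV^\eq$, there is an $\LL^\eq$-definable vector subspace $\bbU\subseteq\RF^n$ such that $\bbU(K)=\rtsp_{\bB(K)}(\bchi_K)$ in all spherically complete $K\models\TT$.
\end{thm}

\begin{thm}[Riso-Equivalence Theorem]\label{thm:RET}
For any two $\LL^\eq$-definable maps $\bchi_1,\bchi_2\colon\bB\to\RV^\eq$, there is an $\LL$-sentence which holds in a spherically complete $K\models\TT$ exactly when $\bchi_{1,K}$ and $\bchi_{2,K}$ are risometric.
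\end{thm}

Our formulas arise by inserting the definitions of the ball and the maps into a scheme that depends only on $n$. They are therefore uniform in definable families. Letting the ball vary gives the definability of the riso-tree \cite[Corollaries~3.1.3 and~3.1.4]{BWH}.

\subsection{Iterated rainbows}

\begin{defn}\label{defn:rainbow}
Let $\chi$ be a map on a ball $B\subseteq K^n$. Its \emph{iterated rainbows} are the maps on $B$ given by
\[
\chi^{(0)}:=\chi,\qquad \chi^{(k+1)}(x):=\bigl\{\bigl(\rv(y-x),\chi^{(k)}(y)\bigr)\bigm| y\in B\bigr\}.
\]
We write $x\sim_kx'$ if $\chi^{(k)}(x)=\chi^{(k)}(x')$. Given a pair $(x,x')$ of points of $B$, a \emph{$k$-answer} to $y\in B$ is a point $y'\in B$ with $y'\sim_ky$ and $y'-x'\approx y-x$.
\end{defn}

The following properties are immediate, by induction on $k$ where necessary.
\begin{enumerate}
\item[(R1)] The set $\chi^{(k+1)}(x)$ determines $\chi^{(k)}(x)$, which is the entry paired with $\rv(0)$. In particular, $\sim_{k+1}$ refines $\sim_k$.
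\item[(R2)] We have $x\sim_{k+1}x'$ if and only if every $y\in B$ has a $k$-answer for $(x,x')$ and one for $(x',x)$. So if $\sim_k$ equals $\sim_{k+1}$, it equals all later relations. A point $y$ with $|y-x|>|x-x'|$ is always an answer to itself.
\item[(R3)] A risometry from $\chi_1$ to $\chi_2$ is also one from $\chi_1^{(k)}$ to $\chi_2^{(k)}$.
\item[(R4)] If $\chi$ is $A$-definable, then so is $\chi^{(k)}$, when its values are identified with their codes in an imaginary sort. Likewise, $\chi_1^{(k)}(x)=\chi_2^{(k)}(x')$ is expressed by a formula built from the definitions of $\chi_1$ and $\chi_2$.
\end{enumerate}

Here is the key statement. Its proof occupies the next two subsections and does not involve spherical completeness.

\begin{prop}\label{prop:stab}
Let $K\models\TT$, let $B\subseteq K^n$ be a definable ball, with $n\ge0$, and let $\chi\colon B\to\RV^\eq$ be definable. Then:
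\begin{enumerate}
\item the relations $\sim_{2n}$ and $\sim_{2n+1}$ coincide;
\item each $\sim_{2n}$-class is proximinal.
\end{enumerate}
\end{prop}

\subsection{Sliding over a generic residue class}

In this subsection, $K\models\TT$ is $\aleph_0$-saturated and $A$ denotes a finite subset of $K$. We start with three standard facts.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item If $(X_\xi)_{\xi\in\RV^m}$ is an $(A\cup\RV)$-definable family of subsets of $K$, then a single finite $A$-definable set $1$-prepares all $X_\xi$.
\item Each element of a finite $A$-definable subset of $K$ is $(A\cup\RV)$-definable.
\item If all elements of a definable set $W$ (in any imaginary sort) are $\RV$-definable, then $W$ is $\RV$-definable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $C$ runs over the finite $A$-definable sets, the definable sets $\{\xi\mid C\text{ $1$-prepares }X_\xi\}$ cover $\RV^m$. By saturation, finitely many $C$ suffice. Take their union.

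(2) Let $c$ be such an element, let $E$ be the smallest finite $(A\cup\RV)$-definable set containing it, and let $b$ be the arithmetic mean of $E$. By minimality, $y-b\approx c-b$ for all $y\in E$. If $c\ne b$, then $0=\sum_{y\in E}(y-b)/(c-b)$ has residue $\#E\neq0$, which is absurd. So $c=b$.

(3) Suppose first that $W\subseteq\RV^m$. We remove the parameters from $K$ one at a time. If $W$ is $(A\cup\{a\}\cup\RV)$-definable, write $W=\{\xi\mid a\in X_\xi\}$ for a family as in (1), and let $C$ be the set provided by (1). By (2), the set
\[
E:=\{x\in K\mid \rv(x-c)=\rv(a-c)\text{ for all }c\in C\}
\]
is $(A\cup\RV)$-definable, and hence so is $W=\{\xi\mid E\subseteq X_\xi\}$.

In general, saturation shows that $W$ is covered by the images of finitely many $\emptyset$-definable partial maps $g$ on powers of $\RV$. Apply the first case to the sets $g^{-1}(W)$.
\end{proof}

\begin{cor}\label{cor:classes}
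If $\chi\colon B\to\RV^\eq$ is $A$-definable, then each value of $\chi^{(k)}$ is $\RV$-definable. In particular, each $\sim_k$-class is $(A\cup\RV)$-definable.
\end{cor}

\begin{proof}
Use induction on $k$, applying Lemma~\ref{lem:basic}~(3) to $W=\chi^{(k+1)}(x)$.
\end{proof}

Call $a\in\cO$ \emph{generic over $A$} if $a+\cM$ meets no finite $A$-definable set. This depends only on $\res(a)$. By saturation, every definable subset of $\cO$ with infinite image in $\RF$ contains an element generic over $A$. For such an $a$, Hypothesis~\ref{hyp} gives:
\begin{equation}\label{eq:gen}
\text{if $X\ni a$ is $(A\cup\RV\cup\{\xi\})$-definable, with $\xi\in\RV_\lambda$, then $B_{<\lambda}(a)\subseteq X$.}
\end{equation}
In particular, an $(A\cup\RV)$-definable set containing $a$ contains $a+\cM$.

\begin{lem}\label{lem:curve}
Let $Z\subseteq\cO\times\cM$ be $(A\cup\RV)$-definable, and let $(a,b)\in Z$ with $a$ generic over $A$. Then $Z$ contains the graph of a definable map $f\colon a+\cM\to\cM$ which satisfies $|f(x)-f(x')|<|x-x'|$ for all $x\ne x'$.
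\end{lem}

\begin{proof}
Choose a finite $(A\cup\{a\})$-definable set $C\ni0$ which $1$-prepares the fiber $Z_a$. Let $c$ be an element of $C$ nearest to $b$, and set $u:=b-c$. Then $c\in\cM$, and $c+u'\in Z_a$ for all $u'\approx u$. By Lemma~\ref{lem:basic}~(2), we have $c=g(a)$ for some $(A\cup\RV)$-definable map $g\colon K\to\cM$. The set
\[
\{x\mid (x,g(x)+u')\in Z\text{ for all }u'\approx u\}
\]
is $(A\cup\RV)$-definable and contains $a$, so it contains $a+\cM$. Thus the graph of $f:=g+u$ over $a+\cM$ lies in $Z$.

Suppose that $\delta:=|g(x)-g(x')|\ge|x-x'|$ for two distinct $x,x'\in a+\cM$, say with $|g(x)|\ge|g(x')|$. Then $\lambda:=\delta/|g(x)|$ satisfies $|x-x'|<\lambda\le1$, because $|g(x)|<1$. Applying \eqref{eq:gen} to $x$ and the fiber of $\rv_\lambda\circ g$ containing it yields $\rv_\lambda(g(x'))=\rv_\lambda(g(x))$. This means $\delta<\lambda|g(x)|=\delta$, a contradiction.
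\end{proof}

\begin{lem}[Sliding]\label{lem:slide}
Let $Y\subseteq\cO\times\cM^m$ be $(A\cup\RV)$-definable, and let $(a,b)\in Y$ with $a$ generic over $A$. Then for every non-zero $t\in\cM$, there is a point $(a+t,b')\in Y$ with $|b'-b|<|t|$.
\end{lem}

\begin{proof}
We use induction on $m$, for all $A$ at once. The case $m=0$ is \eqref{eq:gen}. Let $m\ge1$, and suppose that the statement fails for $(a,b)$ and some $t$ of valuation $\lambda$. Call $(x,z)\in Y$ \emph{stuck} if for some $t$ of valuation $\lambda$, there is no $(x+t,z')\in Y$ with $|z'-z|<\lambda$. The set
\[
S:=\{(x,z)\in Y\mid (x,z)\text{ is stuck and }z\approx b\}
\]
is $(A\cup\RV)$-definable and contains $(a,b)$. Apply Lemma~\ref{lem:curve} to its projection onto the first two coordinates. For the resulting map $f$ and every $x\in a+\cM$, the set $S$ contains a point of the form $(x,f(x),w)$.

In particular, for every $t\in\cM$ there is a point $(a+t,b')\in Y$ with $b'\approx b$. Since $(a,b)$ is stuck, this forces $|b|>\lambda$. Choose $s\in\cM$ with $|s|=|b|$, write $b=(b_1,\hat b)$, and define a map on $\cO\times\cM^{m-1}$ by
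\[
\iota(x,w):=\bigl(a+sx,\ f(a+sx),\ \hat b+sw\bigr).
\]
The set $Y':=\iota^{-1}(S)$ is definable over some finite $A'\subseteq K$. It projects onto $\cO$, by the choice of $f$ and because $z\approx b$ implies $|z-b|<|s|$. So we can pick $(x,w)\in Y'$ with $x$ generic over $A'$.

Let $t$ be any element of valuation $\lambda$. Then $t/s\in\cM$, so by induction there is a point $(x+t/s,w')\in Y'$ with $|w'-w|<|t/s|$. Its image under $\iota$ lies in $Y$. This image differs from $\iota(x,w)$ by $t$ in the first coordinate and by less than $\lambda$ in all others. Hence $\iota(x,w)$ is not stuck, although it lies in $S$.
\end{proof}

\subsection{Stabilization}

Let $e:=(1,0,\dots,0)\in K^n$. The next lemma provides the reduction from $n$ to $n-1$.

\begin{lem}\label{lem:slice}
Let $K$, $B$ and $\chi$ be as in Proposition~\ref{prop:stab}, with $K$ being $\aleph_0$-saturated and $n\ge1$. Suppose that $\cO^n\subseteq B$ and that $0\sim_{\ell+1}e$. Let $D=D_1\times\hat D$ be a coset of $\cM\times\cM^{n-1}$ in $\cO^n$. Then for some $a\in\cO$, the set $F:=\{a\}\times\hat D$ has the following properties.
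\begin{enumerate}
\item The sets $D$, $D+e$ and $F$ meet the same $\sim_\ell$-classes.
\item If $q\in F$ and $|y-q|<1$, then some $y'\in F$ satisfies $y'\sim_\ell y$ and $|y'-q|\le|y-q|$.
\item For $k\le\ell$, the restriction of $\sim_k$ to $F$ is the relation $\sim_k^F$ associated with $\chi|_F$, where $F$ is identified with the ball $\hat D\subseteq K^{n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
An $\ell$-answer to $y\in\cO^n$ lies in $y+e+\cM^n$ for the pair $(0,e)$, and in $y-e+\cM^n$ for the pair $(e,0)$. Hence all the cosets $D+je$, for $j\in\mathbb Z$, meet the same $\sim_\ell$-classes. Consider the definable set of those $a\in\cO$ for which
\[
D^*:=(a+\cM)\times\hat D
\]
meets the same $\sim_\ell$-classes as $D$. It contains $D_1+\mathbb Z$, so its image in $\RF$ is infinite. Choose $a$ in it generic over $A$, where $A\subseteq K$ is a finite set over which $\chi$ and some point of $\hat D$ are definable.

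By Corollary~\ref{cor:classes}, we can apply Lemma~\ref{lem:slide}, after a translation, to the intersection of any $\sim_\ell$-class with $\cO\times\hat D$. So for all $y\in D^*$ and $t\in\cM$, there is a $y'\in D^*$ with
\[
y'\sim_\ell y,\qquad y'_1=y_1+t,\qquad y'-y\approx te.
\]
We say that $y'$ arises by \emph{sliding $y$ by $t$}. Sliding $y$ by $a-y_1$ moves it into $F$, over a distance which is at most $|y-q|$ for every $q\in F$. This proves (1) and (2).

We prove (3) by induction on $k$, the case $k=0$ being trivial. Assume it for some $k<\ell$, and let $x,x'\in F$. By (R2) and symmetry, it suffices to find answers for the pair $(x,x')$.

Suppose that $x\sim_{k+1}x'$, and let $y\in F$. If $y=x$, then $x'$ is an answer in $F$. Otherwise, let $y'\in B$ be a $k$-answer to $y$. Then $y'\in D^*$ and $|y'_1-a|<|y-x|$. So sliding $y'$ into $F$ does not change $\rv(y'-x')$, and it yields a $k$-answer in $F$. Thus $x\sim^F_{k+1}x'$.

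Conversely, suppose that $x\sim_{k+1}^Fx'$, and let $y\in B$. If $y\notin D^*$, then $y$ answers itself. Otherwise, set $t:=y_1-a$ and slide $y$ by $-t$ to a point $w\in F$. Choose a $k$-answer $w'\in F$ to $w$, and slide $w'$ by $t$ to a point $y'$. Then $y'\sim_ky$, and
\[
y'-w'\approx te\approx y-w,\qquad w'-x'\approx w-x.
\]
Since $|y-w|=|t|\le|y-x|$, and hence also $|w-x|\le|y-x|$, we obtain $y'-x'\approx y-x$ from \eqref{eq:add}. Thus $x\sim_{k+1}x'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Both statements are first order, so we may assume that $K$ is $\aleph_0$-saturated. We use induction on $n$. For $n=0$ there is nothing to prove, so let $n\ge1$.

Two distinct points $x,x'\in B$ can be sent to $0,e$ by a change of coordinates $y\mapsto s^{-1}M(y-x)$, with $s\in K^\times$ and $M\in\mathrm{GL}_n(\cO)$. Such a change multiplies all distances by a constant, so it respects the relations $\sim_k$ and proximinality. After it, $B$ contains $\cO^n$.

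(1) Let $x\sim_{2n}x'$ be distinct; we may assume that they are $0$ and $e$. Call $y,y'\in\cO^n$ \emph{adjacent} if $y'-y\approx\pm e$. We show the following by induction on $k\ge2n-2$:
\begin{itemize}
\item[$(*)_k$] If $y,y'$ are adjacent and $y\sim_ky'$, then $y\sim_{k+1}y'$.
\end{itemize}
This suffices, since $(*)_{2n}$ gives $0\sim_{2n+1}e$.

For $k=2n-2$, apply Lemma~\ref{lem:slice} with $\ell=k+1$, choosing $D$ such that $y,y'\in D\cup(D+e)$. It provides $w,w'\in F$ with $w\sim_{k+1}y$ and $w'\sim_{k+1}y'$. In particular, $w\sim_kw'$. By part~(3) of the lemma and the proposition in dimension $n-1$, we get $w\sim_{k+1}w'$, and hence $y\sim_{k+1}y'$.

Now assume $(*)_k$, and let $y\sim_{k+1}y'$ be adjacent. For the pair $(y,y')$, each point outside $\cO^n$ answers itself. If $z\in\cO^n$, then a $k$-answer $z'$ to $z$ satisfies $|(z'-z)-(y'-y)|<1$. So $z'$ is adjacent to $z$, and by $(*)_k$ it is a $(k+1)$-answer. By symmetry, $y\sim_{k+2}y'$. This proves $(*)_{k+1}$.

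(2) Suppose that some $p\in B$ has no nearest point in a $\sim_{2n}$-class $X$. Pick $x,x'\in X$ with $|x-p|<|x'-p|$. We may again assume that $x=0$ and $x'=e$, so that $p\in\cM^n$. By (1), Lemma~\ref{lem:slice} applies with $\ell=2n$ and $D=\cM^n$. The resulting set $F$ meets $X$ and contains a point $q\sim_{2n}p$.

By part~(3) of the lemma, $X\cap F$ is a class of $\sim^F_{2n}$. By induction, this relation equals $\sim^F_{2n-2}$, and $q$ has a nearest point in $X\cap F$. By part~(2) of the lemma, no point of $X$ is closer to $q$. However, (1) gives $p\sim_{2n+1}q$, so $p$ and $q$ have the same set of distances to points of $X$. This contradicts the choice of $p$.
\end{proof}

\subsection{Proofs of the two theorems}

The following lemma is the only step that uses spherical completeness. It involves no model theory.

\begin{lem}\label{lem:extend}
Let $K$ be spherically complete, and let $\rho,\rho'$ be maps on a ball $B\subseteq K^n$ with $\rho(B)\subseteq\rho'(B)$. Suppose that the non-empty fibers of $\rho'$ are proximinal, and that
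\begin{itemize}
\item[$(\dagger)$] whenever $\rho(x)=\rho'(x')$ and $y\in B$, there is a $y'\in B$ with $\rho(y)=\rho'(y')$ and $y'-x'\approx y-x$.
\end{itemize}
Then there is a risometry from $\rho$ to $\rho'$.
\end{lem}

\begin{proof}
First consider any map $\phi\colon E\to B$ satisfying \eqref{eq:riso}, with $\emptyset\ne E\subseteq B$, and a point $y\in B\setminus E$. For $x\in E$, set
\[
B_x:=\{y'\mid y'-\phi(x)\approx y-x\}=B_{<|y-x|}\bigl(y+\phi(x)-x\bigr)\subseteq B.
\]
For distinct $x,\tilde x\in E$, the distance between the two displayed centers is less than $|x-\tilde x|\le\max\{|y-x|,|y-\tilde x|\}$. So the balls $B_x$ form a chain, and they have a common point.

By Zorn's Lemma, choose $\phi\colon E\to B$ maximal among the partial maps satisfying \eqref{eq:riso} and $\rho'\circ\phi=\rho|_E$. Since $\rho(B)\subseteq\rho'(B)$, the set $E$ is non-empty. Suppose that there is a $y\in B\setminus E$, and let $p$ be a common point of the balls $B_x$. By $(\dagger)$, each $B_x$ meets the fiber of $\rho'$ over $\rho(y)$. So a point $y'$ of that fiber nearest to $p$ lies in every $B_x$. Setting $\phi(y):=y'$ contradicts maximality. Thus $E=B$.

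By \eqref{eq:riso}, $\phi$ is injective. If there were a $y'\in B\setminus\phi(B)$, the first paragraph applied to $\phi^{-1}$ would give a $y\in B$ with $y-x\approx y'-\phi(x)$ for all $x\in B$. For $x=y$, this says that $y'=\phi(y)$. So $\phi$ is surjective.
\end{proof}

Given a definable map $\chi\colon B\to\RV^\eq$ in any model of $\TT$, consider the definable set
\[
P_\chi:=\{v\in B-B\mid \text{for every $x\in B$, there is an $x'\sim_{2n}x$ with $x'-x\approx v$}\}.
\]

\begin{prop}\label{prop:crit}
Let $K\models\TT$ be spherically complete, let $B\subseteq K^n$ be a definable ball, and let $\chi,\chi_1,\chi_2\colon B\to\RV^\eq$ be definable.
\begin{enumerate}
\item The maps $\chi_1$ and $\chi_2$ are risometric if and only if $\chi_1^{(2n+1)}(B)=\chi_2^{(2n+1)}(B)$.
\item For a vector subspace $V\subseteq K^n$, the map $\chi$ has a $V$-straightener if and only if $V\cap(B-B)\subseteq P_\chi$.
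\end{enumerate}
\end{prop}

\begin{proof}
(1) The condition is necessary by (R3). For the converse, we apply Lemma~\ref{lem:extend} to $\rho:=\chi_1^{(2n)}$ and $\rho':=\chi_2^{(2n)}$. By (R1), these maps have the same image, and a risometry between them is also one from $\chi_1$ to $\chi_2$. Proximinality holds by Proposition~\ref{prop:stab}~(2). To check $(\dagger)$, suppose that $\rho(x)=\rho'(x')$, and choose $x''$ with $\chi_1^{(2n+1)}(x)=\chi_2^{(2n+1)}(x'')$. Then $\rho'(x'')=\rho'(x')$, so Proposition~\ref{prop:stab}~(1) gives
\[
\chi_1^{(2n+1)}(x)=\chi_2^{(2n+1)}(x'')=\chi_2^{(2n+1)}(x').
\]
By Definition~\ref{defn:rainbow}, this implies $(\dagger)$.

(2) After a translation, we may assume that $0\in B$, so that $B=B-B$. Let $\phi$ be a $V$-straightener and let $v\in V\cap B$. Then $\psi(x):=\phi(\phi^{-1}(x)+v)$ defines a risometry from $\chi$ to itself with $\psi(x)-x\approx v$. By (R3), $\psi(x)\sim_{2n}x$ for all $x$, so $v\in P_\chi$.

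Conversely, suppose that $V\cap B\subseteq P_\chi$. The $\cO$-module $\cO^n/(V\cap\cO^n)$ is finitely generated and torsion-free, hence free. So there is a linear projection $\pi\colon K^n\to K^n$ with kernel $V$ and with $|\pi(u)|\le|u|$ for all $u$. We apply Lemma~\ref{lem:extend} to $\rho':=\chi^{(2n)}$ and $\rho:=\rho'\circ\pi|_B$. The resulting risometry $\phi$ satisfies $\chi\circ\phi=\chi\circ\pi|_B$, so it is a $V$-straightener.

Again, only $(\dagger)$ needs checking. Let $\pi(x)\sim_{2n}x'$ and $y\in B$, and set $u:=y-x$. By Proposition~\ref{prop:stab}~(1), there is a $w\sim_{2n}\pi(y)$ with $w-x'\approx\pi(u)$. Since $u-\pi(u)\in V\cap B\subseteq P_\chi$, there is a $y'\sim_{2n}w$ with $y'-w\approx u-\pi(u)$. Then $\rho'(y')=\rho(y)$, and $y'-x'\approx u$ by \eqref{eq:add}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RET}]
By (R4), the condition in Proposition~\ref{prop:crit}~(1) is expressed by a sentence that does not depend on $K$.
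\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RTT}]
In an arbitrary model $K\models\TT$, write $B:=\bB(K)$ and $\chi:=\bchi_K$, and set
\[
\bbU(K):=\{0\}\cup\{\res(u)\mid u\in K^n,\ |u|=1,\ Ku\cap(B-B)\subseteq P_\chi\}.
\]
By (R4), this is defined by a formula that does not depend on $K$. Both $B-B$ and $P_\chi$ are unions of $\approx$-classes, so the condition on $u$ depends only on the line spanned by $\res(u)$.

Suppose that $u$ and $u'$ satisfy this condition and have linearly independent residues. Then $|u+u'|=1$. If $t(u+u')\in B-B$, then $tu$ and $tu'$ lie in $B-B$ and hence in $P_\chi$. Using the definition of $P_\chi$ twice, together with \eqref{eq:add}, gives $t(u+u')\in P_\chi$. Thus $\bbU(K)$ is a vector subspace.

A subspace $V\subseteq K^n$ satisfies $V\cap(B-B)\subseteq P_\chi$ if and only if $\res(V\cap\cO^n)\subseteq\bbU(K)$. So for spherically complete $K$, Proposition~\ref{prop:crit}~(2) says that $\chi$ is $\bar V$-riso-trivial if and only if $\bar V\subseteq\bbU(K)$. Hence $\rtsp_B(\chi)$ exists and equals $\bbU(K)$.
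\end{proof}

\section{Two further consequences}\label{sec:further}

\subsection{Parametrizing risometry types}

Proposition~\ref{prop:crit}~(1) provides a complete invariant of the risometry type. This recovers \cite[Corollary~3.1.7]{BWH}.

\begin{cor}
Let $(\bchi_q\colon\bB_q\to\RV^\eq)_{q\in\bQ}$ be an $\LL^\eq$-definable family of maps on balls in $\VF^n$. Then there is an $\LL^\eq$-definable map $\bQ\to\RV^\eq$ which, in each spherically complete model, takes the same value at $q$ and $q'$ exactly when $\bchi_q$ and $\bchi_{q'}$ are risometric.
\end{cor}

\begin{proof}
Let $\sigma(q)$ be the code of $\bchi_q^{(2n+1)}(\bB_q)$. It determines $\bB_q-\bB_q$, and hence $\bB_q$ up to translation. By (R3) and Proposition~\ref{prop:crit}~(1), $\sigma$ has the required fibers. In $\aleph_0$-saturated models, its values are $\RV$-definable, by Corollary~\ref{cor:classes} and Lemma~\ref{lem:basic}~(3). By compactness, there are finitely many $\emptyset$-definable partial maps on powers of $\RV$ whose images cover the image of $\sigma$ in all models. Using extra coordinates in $\{0,1\}$, combine them into one partial map $g$ on some $\RV^m$. Now send $q$ to the fiber $g^{-1}(\sigma(q))$, viewed as an element of a quotient of $\RV^m$.
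\end{proof}

\subsection{An application to Hensel minimality}

A theory is \emph{$\omega$-h-minimal} if the condition in Hypothesis~\ref{hyp} holds with any number of parameters from $\RV_\lambda$. In \cite{CHR,Ver}, this is treated as a potentially stronger notion than $1$-h-minimality. We have not found the following consequence of Lemma~\ref{lem:slide} in the literature.

\begin{cor}
Every $1$-h-minimal theory of valued fields of equi-characteristic $0$ is $\omega$-h-minimal.
\end{cor}

\begin{proof}
Let $X\subseteq K$ be definable over $A\cup\RV$ and $\rv_\lambda(b_1),\dots,\rv_\lambda(b_m)$. We may assume that $K$ is $\aleph_0$-saturated, that $A$ is finite, that $\lambda<1$, and that all $b_i\ne0$. For $z\in\cM^m$, define $X_z$ in the same way as $X$, with $b_i(1+z_i)$ in place of $b_i$. Then $X_z=X_{z'}$ whenever $|z-z'|<\lambda$. For $\tau\in\RV$, set
\[
Z_\tau:=\{x\mid \text{there are $z\in\cM^m$ and $t\in\rv^{-1}(\tau)$ with $x\in X_z$ and $x+t\notin X_z$}\}.
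\]
This family involves the $b_i$ only through $\rv(b_i)$, so it is $(A\cup\RV)$-definable. By Lemma~\ref{lem:basic}~(1), some finite $A$-definable set $C$ $1$-prepares all $Z_\tau$. We claim that $C$ $\lambda$-prepares $X$.

Otherwise, there are $x\in X$ and $x'\notin X$ with $|x'-x|<\lambda|x-c|$ for all $c\in C$. Set $\tau:=\rv(x'-x)$ and choose $s$ with $|s|=|x'-x|/\lambda$. Then $x\in Z_\tau$, and hence $x+s\cO\subseteq Z_\tau$. Let $a\in\cO$ be generic over the parameters of
\[
Y:=\{(u,z)\in\cO\times\cM^m\mid x+su\in X_z\}.
\]
Since $x+sa\in Z_\tau$, there are $z$ and $t$ with $|t|=\lambda$, $(a,z)\in Y$ and $(a+t,z)\notin Y$. But Lemma~\ref{lem:slide} provides $(a+t,z')\in Y$ with $|z'-z|<\lambda$, which contradicts $X_z=X_{z'}$.
\end{proof}

\end{document}
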